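\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[2]{[#1:#2]}
\title[The Herzog--Sch\"onheim conjecture beyond solvable groups]
{The Herzog--Sch\"onheim conjecture for groups without small nonabelian
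composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Herzog--Sch\"onheim conjecture predicts that a nontrivial finite
partition of a group into cosets always repeats an index. Menon recently
proved it for solvable groups. We show that there is a finite set
$\mathcal E$ of nonabelian simple groups such that the conjecture holds for
every finite group with no composition factor in $\mathcal E$. We also prove
it for finite groups whose order has at most three prime divisors and, in
every group, for partitions whose indices all exceed an absolute constant.
All three results hold more generally for uniform covers. The main tool is a
bound, valid in any group, for the total density of cosets of distinct large
indices with bounded overlap.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A nontrivial partition of the integers into finitely many arithmetic
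progressions always repeats a common difference. This theorem of Davenport,
Mirsky, Newman and Rado confirmed a conjecture of Erd\H{o}s, and it led
Herzog and Sch\"onheim to ask for the same conclusion in every group
\cite{HS}.

\begin{conjecture}[Herzog--Sch\"onheim]\label{conj:HS}
If a group $G$ is the disjoint union of cosets $g_1H_1,\ldots,g_tH_t$ with
$t\geq2$, then two of the subgroups $H_i$ have the same index.
\end{conjecture}

As in \cite{GM}, a group for which this holds is called \emph{HS}. Sun
\cite{Sun} extended the question to \emph{uniform covers}. We use this term
for a nonempty finite family $(g_iH_i)_{i\in I}$ of cosets of proper
subgroups such that all elements of $G$ lie in the same number $k$ of
members. The members are the \emph{parts}, $k$ is the \emph{depth}, and
$d_i=\ind G{H_i}$ is the \emph{index} of part $i$. We call $G$
\emph{uniformly HS} if every uniform cover of $G$ has two parts of equal
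index. The partitions in Conjecture~\ref{conj:HS} are the uniform covers of
depth $1$, so a uniformly HS group is HS.

Berger, Felzenbaum and Fraenkel settled the conjecture for finite groups with
a Sylow tower \cite{BFF87}. Ginosar and Schnabel settled it when $|G|$ has at
most two prime divisors, or has three and is not a multiple of $6$ \cite{GS}.
It also holds for orders below $1440$ \cite{MS}, and for simple and symmetric
groups \cite{GM}. The closest work to ours is Menon's theorem that every
solvable group is HS \cite{Menon}. For uniform covers, Sun treated subnormal
subgroups, and finite solvable groups with a normal Sylow subgroup for the
largest prime \cite{Sun}. We prove the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $n_0$ with the following property. Let $G$ be a
group, finite or infinite, with a normal subgroup $F$ such that
\begin{enumerate}
\item[(i)] $F$ has no proper subgroup of index less than $n_0$, and
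\item[(ii)] $G/F$ is solvable, or is finite and its order has at most three
prime divisors.
\end{enumerate}
Then $G$ is uniformly HS.
\end{theorem}

\begin{corollary}\label{cor:finite}
There is a finite set $\mathcal E$ of nonabelian simple groups such that every
finite group with no composition factor in $\mathcal E$ is uniformly HS.
\end{corollary}

The case $F=1$ of Theorem~\ref{thm:main} extends Menon's theorem to uniform
covers and removes the condition $6\nmid|G|$ from the theorem of Ginosar and
Schnabel. This case does not use the classification of finite simple groups.
The general case does, and we have not computed $n_0$.
Conjecture~\ref{conj:HS} itself remains open; Remark~\ref{rem:obstacle}
describes the obstacle.

Our other main result makes no assumption on the group. A finite family of
cosets of finite index is a \emph{packing of depth $k$} if no element lies in
more than $k$ of its parts. Put $L(m)=\exp\sqrt{\log m\,\log\log m}$.

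\begin{theorem}\label{thm:large}
For every $\eps>0$ there is an $m_0$ such that the following hold for all
$m\geq m_0$ and all groups $G$.
\begin{enumerate}
\item[(a)] A packing of depth $k$ in $G$ with distinct indices $d_i\geq m$
satisfies $\sum_i1/d_i\leq\sqrt k\,L(m)^{-1/2+\eps}$.
\item[(b)] In a uniform cover of $G$ whose indices are all at least $m$, some
index occurs at least $L(m)^{1/2-\eps}$ times.
\end{enumerate}
\end{theorem}

So if no index in a uniform cover occurs more than $M\geq2$ times, the least
index $m$ satisfies $\log m=O(\log^2M)$. Sun obtained $O(M\log^2M)$ in the two
cases mentioned above \cite[Theorem~1.1]{Sun}. For covers that need not be
uniform, the least index is known to be bounded in $\Z$ \cite{Hough,BBMST} and
in finite nilpotent groups \cite{DGWWX}. For $G=\Z$ and $k=1$, part (a) is the
problem of disjoint progressions studied by Erd\H{o}s and Szemer\'edi
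\cite{ES}. There a better exponent is known, and the construction in
\cite{BFV} shows that $1/2$ cannot be replaced by any number above $1$.

\subsection*{The idea}
Menon splits each index at a normal subgroup $F$. He uses solvability once in
$G/F$, to apply Sun's lower bound for a union of cosets, and once in $F$, to
show that the indices of subgroups of $F$ are sparse. We keep his splitting and
the first use of solvability. In place of the second, we use the fact that the
parts meeting a single $F$-coset cut out a uniform cover of $F$.

If $F$ has no proper subgroup of small index, the sum of the reciprocals of all
its subgroup indices can still be arbitrarily large, as it is for a product of
many large alternating groups. But a single uniform cover cannot use much of
this sum, since cosets whose indices come from different simple factors must
meet. We turn this observation into an estimate that is uniform over all
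groups.

\subsection*{How the proof works}
Suppose that a finite group $G$ has a uniform cover with distinct indices.

\emph{Step 1: pass to one $F$-coset} (Section~\ref{sec:local}). A union bound
in $G/F$ produces an $F$-coset on which the induced cover of $F$ has a large set
of indices, measured against its depth. When $G/F$ is solvable we get a sharper
form of this by applying Sun's bound to the direct product of $G/F$ and a cyclic
group of order $|F|$.

\emph{Step 2: solvable groups and three primes} (Section~\ref{sec:small}). We
take Menon's subgroup $F$, generated by the $p$-elements for the largest prime
$p$. The sharper form of Step~1 forces the induced cover to be a partition, so
no two of its indices are coprime, and this is enough for a contradiction. In
particular, the prime $7$, which needs its own section in \cite{Menon}, takes a
few lines.

\emph{Step 3: a series indexed by simple groups}
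(Section~\ref{sec:structure}). We order the simple groups by minimal permutation
degree and attach to this ordering a normal series of any finite group. In the
layer belonging to $T$, the index of a proper subgroup is divisible by a large
perfect power or by the index of a maximal subgroup of $T$.

\emph{Step 4: a second moment} (Section~\ref{sec:packing}). Cosets that are
proper in disjoint sets of layers have a common point. By the Motzkin--Straus
inequality, the density of a packing is therefore controlled by a sum of
\emph{squares} of contributions from single layers. A layer of degree $n$
contributes about $1/n$, and the squares are summable.

\emph{Step 5: compare the two bounds} (Section~\ref{sec:finish}). If the series
is cut at degree $n_0$, then Step~1 loses a factor $O(\log n_0)$ and Step~4
gains a factor $n_0^{1/3}$.

The use of the sparsity of maximal subgroups of simple groups for this
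conjecture goes back to Garonzi and Margolis \cite{GM}. Second moments bounded
through least common multiples are a standard device for covering systems
\cite{Hough,BBMST,DGWWX}. What is new here is the restriction to one $F$-coset
in Step~1 and the argument of Steps~3 and~4.

\section{Preliminaries}\label{sec:prelim}

For a subset $S$ of a finite group $X$ we write $\mu(S)=|S|/|X|$, and $\E_y$
denotes the average over the elements $y$ of a finite group. Constants implied
by $\ll$ and $O$ are absolute unless a subscript says otherwise.

\subsection{Coset intersections and reductions}

\begin{lemma}\label{lem:meet}
Let $A,B$ be subgroups of a finite group $X$, and let $x,x'\in X$.
\begin{enumerate}
\item[(a)] $\mu(xA\cap x'B)\leq1/\lcm(\ind XA,\ind XB)$.
\item[(b)] If $AB=X$, then $xA\cap x'B$ is a coset of $A\cap B$, and
$\ind X{A\cap B}=\ind XA\ind XB$. The hypothesis holds whenever the two indices
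are coprime.
\end{enumerate}
\end{lemma}
\begin{proof}
The intersection is nonempty exactly when $x^{-1}x'\in AB$, and it is then a
coset of $A\cap B$. The index of $A\cap B$ is a common multiple of $\ind XA$ and
$\ind XB$. The rest follows from $|AB|=|A||B|/|A\cap B|$.
\end{proof}

Every subgroup in a uniform cover has finite index; see
\cite[Corollary~1]{Sun90} and the introduction of \cite{Sun}. In a uniform cover
or a packing, the normal cores of the subgroups therefore intersect in a normal
subgroup of finite index. Passing to the quotient by it preserves the indices
and the depth. Hypotheses (i) and (ii) of Theorem~\ref{thm:main} also pass to
quotients, with $F$ replaced by its image. So it suffices to prove
Theorems~\ref{thm:main} and~\ref{thm:large} for finite groups, and \emph{all
groups below are finite}.

We shall use the following weighted form of Tur\'an's theorem.

\begin{lemma}[Motzkin--Straus \cite{MoS}]\label{lem:MoS}
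Let a finite graph have no clique of size $k+1$, and give its vertices weights
$x_i\geq0$. Then the sum of $x_ix_j$ over the ordered pairs $(i,j)$ of equal or
nonadjacent vertices is at least $\frac1k(\sum_ix_i)^2$.
\end{lemma}

\subsection{Unions of cosets}
Let $\cP$ be a finite set of primes. A \emph{$\cP$-number} is a positive integer
with all its prime divisors in $\cP$. Put
\[
 \Pi=\Pi(\cP)=\prod_{q\in\cP}\frac1{1-q^{-1}},\qquad
 \Gamma=\Gamma(\cP)=\prod_{q\in\cP}\frac{1+q^{-1/2}}{1-q^{-1/2}}.
\]
The reciprocals of the $\cP$-numbers add up to $\Pi$. By Mertens' theorem,
$\Pi\ll\log N$ when all primes in $\cP$ are less than $N$, where $N\geq2$. For a
finite set $D$ of $\cP$-numbers, let $W(D)$ be the sum of $1/n$ over the
$\cP$-numbers $n$ that are divisible by some element of $D$. Inclusion--exclusion
gives \cite[Lemma~3.4]{Sun}
\begin{equation}\label{eq:W}
 W(D)=\Pi\cdot\dens\Bigl(\bigcup_{d\in D}d\Z\Bigr),
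\end{equation}
where $\dens$ is natural density.

\begin{theorem}[{Sun \cite[Theorem~3.1]{Sun}}]\label{thm:sun}
If $X_1,\ldots,X_t$ are cosets in a finite solvable group, of indices
$h_1,\ldots,h_t$, then
$\mu(\bigcup_jX_j)\geq\dens(\bigcup_jh_j\Z)$.
\end{theorem}

For a finite group $Q$ whose order has set of prime divisors $\cP$, put
$\kappa(Q)=\Pi(\cP)$ if $Q$ is solvable and $\kappa(Q)=\Gamma(\cP)$ otherwise.

\begin{lemma}\label{lem:union}
If $X_1,\ldots,X_t$ are cosets in $Q$ with distinct indices $h_1,\ldots,h_t$,
then
\[
 \sum_j\frac1{h_j}\leq\kappa(Q)\,\mu\Bigl(\bigcup_jX_j\Bigr).
\]
\end{lemma}
\begin{proof}
For solvable $Q$, combine $\sum_j1/h_j\leq W(\{h_1,\ldots,h_t\})$ with
\eqref{eq:W} and Theorem~\ref{thm:sun}. In general, the Cauchy--Schwarz
inequality for the sum of the indicator functions and Lemma~\ref{lem:meet}(a)
give
\[
 \Bigl(\sum_j\frac1{h_j}\Bigr)^2\leq
 \mu\Bigl(\bigcup_jX_j\Bigr)\sum_{j,j'}\frac1{\lcm(h_j,h_{j'})}.
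\]
We finish with a standard estimate for gcd sums (compare \cite{LS}). Put
$\rho(h,h')=\prod_qq^{-|v_q(h)-v_q(h')|/2}$, where $v_q$ is the $q$-adic
valuation. Then
\[
 \frac1{\lcm(h,h')}=\frac{\rho(h,h')}{\sqrt{hh'}}
 \leq\frac{\rho(h,h')}2\Bigl(\frac1h+\frac1{h'}\Bigr).
\]
For fixed $h$, the sum of $\rho(h,h')$ over all $\cP$-numbers $h'$ is at most
$\prod_{q\in\cP}\sum_{a\in\Z}q^{-|a|/2}=\Gamma$. Hence the double sum is at most
$\Gamma\sum_j1/h_j$.
\end{proof}

\subsection{Simple groups}
Simple groups include those of prime order. The \emph{degree} $m(T)$ of a simple
group $T$ is the least index of a proper subgroup. Since $T$ embeds in the
symmetric group on $m(T)$ points, no prime divisor of $|T|$ exceeds $m(T)$. Let
$\cM(T)$ be the set of indices of maximal subgroups of $T$, and put
\[
 c(T)=\sum_{e\in\cM(T)}\frac1e.
\]

\begin{lemma}\label{lem:degree}
If a simple group $T$ is a quotient of a permutation group on $e$ points, then
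$m(T)\leq e$.
\end{lemma}
\begin{proof}
Stabilizing the points one after another gives a chain from the permutation group
to $1$ in which each step has index at most $e$. The first term whose image in
$T$ is proper has an image of index at most $e$.
\end{proof}

The next lemma collects everything we need from the classification. A
\emph{perfect power} is an integer $a^b$ with $a,b\geq2$.

\begin{lemma}\label{lem:cfsg}
\begin{enumerate}
\item[(a)] Up to isomorphism there are $O(x)$ simple groups of degree at most
$x$.
\item[(b)] For every $\eps>0$ and every simple group $T$, we have
$c(T)\ll_\eps m(T)^{-1+\eps}$.
\item[(c)] A nonabelian simple group $S$ satisfies $|\Out(S)|\leq3\log_2m(S)$.
\item[(d)] If the socle of a primitive permutation group is a product of at least
three nonabelian simple groups, then the number of points is a perfect power.
\end{enumerate}
\end{lemma}
\begin{proof}
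(a) There are $O(x)$ cyclic, alternating and sporadic groups of degree at most
$x$. With finitely many exceptions, a simple group of Lie type of untwisted rank
$r$ over $\mathbb F_q$ has degree at least $q^r$; see the list of degrees in
\cite[Table~4]{GMPS}. There are $O(x)$ pairs $(q,r)$ with $q^r\leq x$, and
boundedly many groups for each pair.

(b) This is clear for cyclic $T$. Liebeck, Martin and Shalev \cite{LMS} proved
that, for fixed $s>1$, the sum of $\ind TM^{-s}$ over all maximal subgroups $M$
of a simple group $T$ tends to $0$ as $|T|\to\infty$. In a nonabelian simple
group, a maximal subgroup of index $e$ has $e$ conjugates. Taking $s=1+\eps$
gives $\sum_{e\in\cM(T)}e^{-\eps}\ll_\eps1$, and every $e\in\cM(T)$ is at least
$m(T)$.

Part (c) is contained in \cite[Lemma~7.7]{GMP}, and (d) in the O'Nan--Scott
theorem \cite[Theorem~4.1A]{DM}.
\end{proof}

\section{Quotient and local indices}\label{sec:local}

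Let $(g_iH_i)_{i\in I}$ be a finite family of cosets in $G$, and let $F$ be a
normal subgroup. The first half of the next definition is taken from
\cite[Section~3]{Menon}.

\begin{definition}\label{def:local}
Part $i$ has \emph{quotient index} $h_i=\ind G{H_iF}$ and \emph{local index}
$\ell_i=\ind F{H_i\cap F}$, and $d_i=h_i\ell_i$. Its image $X_i$ in $G/F$ is a
coset of index $h_i$. Put $J=\{i:\ell_i>1\}$. For $y\in G/F$ put
\[
 J_y=\{i\in J:y\in X_i\},\qquad D_y=\{\ell_i:i\in J_y\},\qquad
 w_y=\sum_{i\in J_y}\frac1{\ell_i}.
\]
Fix an element $x$ of the coset $y$. The \emph{trace} on $y$ of a part $i\in J_y$
is $x^{-1}(g_iH_i\cap y)$, a coset of $H_i\cap F$ in $F$.
\end{definition}

Note that $D_y$ ignores repetitions, whereas $w_y$ counts them. Since
$\mu(X_i)=1/h_i$,
\begin{equation}\label{eq:mean}
 \E_y\,w_y=\sum_{i\in J}\frac1{d_i}.
\end{equation}
For the rest of this section, the family is a uniform cover with distinct
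indices. If $J=\varnothing$, it descends to a uniform cover of $G/F$ with the
same indices.

\begin{lemma}\label{lem:trace}
If $J_y\ne\varnothing$, then $w_y$ is a positive integer, and the traces on $y$
form a uniform cover of $F$ of depth $w_y$.
\end{lemma}
\begin{proof}
A part outside $J$ either contains $y$ or misses it. So the parts in $J_y$ cover
all points of $y$ equally often. Counting points shows that the common number is
$w_y$.
\end{proof}

\begin{proposition}\label{prop:crude}
If $J\ne\varnothing$, then some $y$ with $J_y\neq\varnothing$ satisfies
\[
 w_y\leq\kappa(G/F)\sum_{\ell\in D_y}\frac1\ell.
\]
\end{proposition}
\begin{proof}
The parts with a given local index $\ell>1$ have distinct quotient indices, and
the union of their images is $\{y:\ell\in D_y\}$. By Lemma~\ref{lem:union},
\[
 \sum_{i:\,\ell_i=\ell}\frac1{h_i}\leq\kappa(G/F)\,\mu(\{y:\ell\in D_y\}).
\]
Divide by $\ell$, sum over $\ell$, and use \eqref{eq:mean}. This gives the
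asserted inequality on average over $y$. Both of its sides vanish when
$J_y=\varnothing$, so it holds for some $y$ with $J_y\ne\varnothing$.
\end{proof}

\begin{proposition}\label{prop:sharp}
Suppose that $G/F$ is solvable and $J\ne\varnothing$, and let $\cP$ contain the
prime divisors of $|G|$. Then some $y$ with $J_y\neq\varnothing$ satisfies
$W(D_y)>w_y$.
\end{proposition}
\begin{proof}
Let $C=\Z/|F|\Z$. For $i\in J$, the set $X_i\times\ell_iC$ is a coset of index
$d_i$ in the solvable group $(G/F)\times C$. The fibre over $y$ of the union of
these cosets is $\bigcup_{\ell\in D_y}\ell C$, which has measure $W(D_y)/\Pi$ by
\eqref{eq:W}. Theorem~\ref{thm:sun} and \eqref{eq:W} therefore give
\[
 \E_y\,W(D_y)\geq W(\{d_i:i\in J\})>\sum_{i\in J}\frac1{d_i}=\E_y\,w_y.
\]
The strict inequality holds because the $d_i$ are finitely many distinct terms of
the infinite sum defining $W$. So $W(D_y)>w_y$ for some $y$, and then
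$J_y\ne\varnothing$.
\end{proof}

\section{Solvable groups and three primes}\label{sec:small}

For distinct primes $p$ and $q$, let $\ord_p(q)$ be the order of $q$ in
$(\Z/p\Z)^\times$.

\begin{lemma}\label{lem:pelements}
Let $p$ be the largest prime divisor of $|G|$, let $F$ be the subgroup generated
by the elements of $p$-power order, and let $\ell$ be the index in $F$ of a proper
subgroup.
\begin{enumerate}
\item[(a)] $\ell\geq p$.
\item[(b)] If $p=5$, then $\ell\ne8$.
\item[(c)] If $G$ is solvable, then $\ell$ is divisible by $p$ or by
$q^{\ord_p(q)}$ for some prime $q<p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The generators of $F$ act trivially on any set of fewer than $p$ points, which
gives (a). If $p=5$ and $\ell=8$, then $F$ induces a transitive group on eight
points generated by $5$-cycles. By (a) it has no system of two or four blocks, so
it is primitive. Jordan's theorem \cite[Theorem~3.3E]{DM} says that a primitive
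group on $n$ points containing a cycle of prime length at most $n-3$ contains
$A_n$. Thus $7$ divides $|G|$, a contradiction. Part (c) is
\cite[Lemmas~4.1 and~4.2]{Menon}.
\end{proof}

\begin{lemma}[{\cite[Lemma~5.2 and its proof]{Menon}}]\label{lem:numeric}
For a prime $p\geq5$ put
\[
 \theta_p=\Bigl(\frac1{p-1}+\sum_{q<p}q^{-\ord_p(q)}\Bigr)
 \prod_{q<p}\frac1{1-q^{-1}},
\]
where $q$ runs over primes. Then $\theta_p<1$ for $p\ne7$, and $\theta_7<11/10$.
\end{lemma}

\begin{proposition}\label{prop:base}
A finite group that is solvable, or whose order has at most three prime divisors,
is uniformly HS.
\end{proposition}
\begin{proof}
This class of groups is closed under quotients. Let $G$ be a member of least order
that has a uniform cover with distinct indices, and take $p$ and $F$ as in
Lemma~\ref{lem:pelements}. Then $F\ne1$, so $J\ne\varnothing$ by minimality. The
order of $G/F$ is prime to $p$, so $G/F$ is solvable, by hypothesis or by
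Burnside's $p^aq^b$ theorem.

In each case below we choose $\cP$ and apply Proposition~\ref{prop:sharp}. This
gives a set $D=D_y$ and an integer $w=w_y$ with
\begin{equation}\label{eq:target}
 W(D)>w\geq1.
\end{equation}
By Lemma~\ref{lem:pelements}(a), no integer less than $p$ contributes to $W(D)$.
If $w=1$, the traces are disjoint, so no two elements of $D$ are coprime, by
Lemma~\ref{lem:meet}(b). In that event, if $D$ contains a power of a prime $q$,
then $q$ divides every element of $D$.

\smallskip\noindent\emph{Case 1: $p\leq3$.}
If $p=2$, take $\cP=\{2\}$; then $W(D)\leq\Pi-1=1$. If $p=3$, take $\cP=\{2,3\}$,
so that $\Pi=3$. Then $W(D)\leq3-1-\frac12<2$, and $w=1$. If $D$ contains a power
of $3$, then $W(D)\leq\Pi/3=1$. Otherwise all elements of $D$ are even, and
$W(D)\leq\Pi/2-\frac12=1$. Each possibility contradicts \eqref{eq:target}.

\smallskip\noindent\emph{Case 2: $G$ is solvable and $p\geq5$.}
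Let $\cP$ consist of the primes up to $p$. Let $\Lambda$ be the set of
$\cP$-numbers divisible by $p$ or by some $q^{\ord_p(q)}$ with $q<p$. Summing
separately over the multiples of $p$ and over the other elements gives
$\sum_{n\in\Lambda}1/n\leq\theta_p$. By Lemma~\ref{lem:pelements}(c), only
elements of $\Lambda$ contribute to $W(D)$. So Lemma~\ref{lem:numeric} and
\eqref{eq:target} force $p=7$ and $w=1$.

Both $7$ and $8$ belong to $\Lambda$. They are coprime, so one of them is missing
from $D$. Its proper divisors are less than $7$ and are also missing from $D$, so
it does not contribute to $W(D)$. Hence $W(D)<\frac{11}{10}-\frac18<1$, a
contradiction.

\smallskip\noindent\emph{Case 3: $G$ is not solvable.}
Let $\cP$ be the set of the three prime divisors of $|G|$, so that $p\geq5$. Then
$\Pi=\frac{15}4$ if $\cP=\{2,3,5\}$, and $\Pi\leq\frac72$ otherwise. If
$2\in\cP$, then $W(D)\leq\frac{15}4-1-\frac12-\frac14=2$. If $2\notin\cP$, then
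$W(D)\leq\frac32\cdot\frac54\cdot\frac76-1<2$. So $w=1$.

Suppose that $D$ contains a power of a prime $q$. If $q\geq5$, then
$W(D)\leq\Pi/5<1$. If $q=3$, then $W(D)\leq\Pi/3-\frac13<1$. If $q=2$ and
$\Pi\leq\frac72$, then $W(D)\leq\frac74-\frac12-\frac14=1$. If $q=2$ and
$\cP=\{2,3,5\}$, then $8$ does not contribute either, by
Lemma~\ref{lem:pelements}(b), and
\[
 W(D)\leq\frac{15}8-\frac12-\frac14-\frac18=1.
\]
So every element of $D$ has at least two prime divisors. Let $x_1>x_2>x_3$ be the
numbers $1/(q-1)$ for $q\in\cP$. As in \cite[Lemma~2.4]{MS},
\[
 W(D)\leq x_1x_2+x_1x_3+x_2x_3+x_1x_2x_3
 \leq\frac12+\frac14+\frac18+\frac18=1,
\]
again contrary to \eqref{eq:target}.
\end{proof}

\section{The subgroups \texorpdfstring{$G_s$}{Gs} and local divisibility}
\label{sec:structure}

List the finite simple groups, up to isomorphism, as $T_1,T_2,\ldots$ with
$m(T_1)\leq m(T_2)\leq\cdots$. Let $G_s$ be the smallest normal subgroup of $G$
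such that all composition factors of $G/G_s$ are among $T_1,\ldots,T_{s-1}$. It
exists because the normal subgroups with this property are closed under
intersection: for normal $A$ and $B$, the group $A/(A\cap B)$ is isomorphic to a
normal subgroup of $G/B$. The $G_s$ are characteristic in $G$, the chain
$G=G_1\geq G_2\geq\cdots$ reaches $1$, and we call the groups $G_s/G_{s+1}$ the
\emph{layers} of $G$.

For real $N\geq2$ put $G(N)=G_s$, where $s$ is least with $m(T_s)\geq N$. All
composition factors of $G/G(N)$ have degree less than $N$.

\begin{lemma}\label{lem:series}
\begin{enumerate}
\item[(a)] Every simple quotient of $G_s/G_{s+1}$ is isomorphic to $T_s$.
\item[(b)] All prime divisors of $|G/G(N)|$ are less than $N$.
\item[(c)] $G(N)$ has no proper subgroup of index less than $N$, and it contains
every normal subgroup of $G$ with this property.
\end{enumerate}
\end{lemma}
\begin{proof}
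The subgroup $(G_s)_s$ is characteristic in $G_s$, hence normal in $G$, and the
composition factors of $G/(G_s)_s$ are among $T_1,\ldots,T_{s-1}$. So
$(G_s)_s=G_s$, and none of $T_1,\ldots,T_{s-1}$ is a quotient of $G_s$. This gives
(a). Part (b) holds because the degree of a simple group bounds the primes
dividing its order.

If $G(N)$ had a proper subgroup of index less than $N$, the action on its cosets
and Lemma~\ref{lem:degree} would give a simple quotient of degree less than $N$,
which we have just excluded. Finally, let $F$ be normal and not contained in
$G(N)$. Its image in $G/G(N)$ has a simple quotient of degree less than $N$, so
$F$ has a proper subgroup of index less than $N$.
\end{proof}

\begin{lemma}[Local divisibility]\label{lem:divisibility}
Suppose that $m(T_s)\geq10$. The index of any proper subgroup of $G_s/G_{s+1}$ is
divisible by an element of $\cM(T_s)$, or by a perfect power that is at least
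$m(T_s)$.
\end{lemma}
\begin{proof}
Write $T=T_s$. We may assume that the subgroup is maximal. Let $e$ be its index,
and let $K$ be the primitive group induced on its cosets. Every composition factor
of $K$ has degree at most $m(T)$, and every nontrivial quotient of $K$ maps onto
$T$, by Lemma~\ref{lem:series}(a). In particular $e\geq m(T)$, by
Lemma~\ref{lem:degree}. Let $V$ be a minimal normal subgroup of $K$. It is
transitive.

If $V$ is abelian, then $e=|V|$ is a perfect power or a prime. If $e$ is prime,
then $V$ is a composition factor of degree $e$. So $e\leq m(T)$, and
$e=m(T)\in\cM(T)$.

Now let $V$ be a product of $r$ copies of a nonabelian simple group. If $r\geq2$,
then $K$ permutes the copies transitively. The resulting permutation group maps
onto $T$, so $r\geq m(T)\geq3$ by Lemma~\ref{lem:degree}. Then $e$ is a perfect
power, by Lemma~\ref{lem:cfsg}(d).

If $r=1$, then $K/VC_K(V)$ embeds in $\Out(V)$. By Lemma~\ref{lem:cfsg}(c), its
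order is at most $3\log_2m(T)<m(T)\leq|T|$. It cannot map onto $T$, so it is
trivial. Hence $V\cong K/C_K(V)$ is a simple quotient of $K$, and $V\cong T$. As
$V$ is transitive, $e$ is the index of a proper subgroup of $T$.
\end{proof}

For $H\leq G$ put $\lambda_s(H)=\ind{G_s}{(H\cap G_s)G_{s+1}}$. Since
$\ind{G_s}{H\cap G_s}=\lambda_s(H)\ind{G_{s+1}}{H\cap G_{s+1}}$, we have
\begin{equation}\label{eq:product}
 \ind{G_a}{H\cap G_a}=\prod_{s\geq a}\lambda_s(H)\qquad(a\geq1).
\end{equation}
For fixed $a$, the \emph{support} of a subgroup $A\leq G_a$ is the set of
$s\geq a$ with $\lambda_s(A)>1$. It is empty only if $A=G_a$.

\begin{lemma}\label{lem:common}
If subgroups $A_1,\ldots,A_t$ of $G_a$ have pairwise disjoint supports, then any
cosets $x_1A_1,\ldots,x_tA_t$ in $G_a$ have a common element.
\end{lemma}
\begin{proof}
Let $A$ and $B$ have disjoint supports. For each $s\geq a$, either
$G_s=(A\cap G_s)G_{s+1}$ or $G_s=G_{s+1}(B\cap G_s)$. In both cases
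$AG_sB=AG_{s+1}B$. Hence $G_a=AG_aB=AB$. By Lemma~\ref{lem:meet}(b), a coset of
$A$ and a coset of $B$ meet in a coset of $A\cap B$, and
$\ind{G_a}{A\cap B}=\ind{G_a}A\ind{G_a}B$. For each $s\geq a$,
\[
 \lambda_s(A\cap B)\geq\max\{\lambda_s(A),\lambda_s(B)\}
 =\lambda_s(A)\lambda_s(B).
\]
By \eqref{eq:product}, equality must hold for every $s$. So the support of
$A\cap B$ is the union of the two supports, and the lemma follows by induction on
$t$.
\end{proof}

\section{Packings}\label{sec:packing}

\begin{proposition}\label{prop:packing}
Let $0<\eps<1/2$ and $N\geq10$. Let $(g_iH_i)_{i\in I}$ be a packing of depth $k$
in $G$ with distinct indices $d_i$, such that no $H_i$ contains $G(N)$. Then
\[
 \sum_{i\in I}\frac1{d_i}\ll_\eps\sqrt k\,N^{-1/2+\eps}.
\]
In particular, if $G$ has no proper subgroup of index less than $N$, this holds
for every packing of depth $k$ by cosets of proper subgroups with distinct
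indices.
\end{proposition}
\begin{proof}
The last assertion follows from the first, because $G(N)=G$ in that case, by
Lemma~\ref{lem:series}(c). For each $i$ there is a unique $j\geq0$ such that $H_i$
contains $G(2^{j+1}N)$ but not $G(2^jN)$. Since
$\sum_{j\geq0}2^{j(-1/2+\eps)}$ converges, it suffices to prove the bound when
every $H_i$ contains $G(2N)$.

Write $F=G(N)=G_a$ and $G(2N)=G_b$, and use the notation of
Definition~\ref{def:local}; here $J=I$. Let $\cP$ be the set of primes less than
$2N$. Then $\Pi\ll\log N$, and every $d_i$ is a $\cP$-number by
Lemma~\ref{lem:series}(b).

\smallskip\noindent\emph{Step 1: perfect powers.}
There are $O(\sqrt x)$ perfect powers up to $x$, so those that are at least $N$
have reciprocal sum $O(N^{-1/2})$. The $d_i$ are distinct. Hence the parts whose
index is divisible by such a perfect power contribute $O(N^{-1/2}\log N)$ to the
sum. This is within the asserted bound, and we delete these parts.

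Let $I_s$ be the set of remaining $i$ such that $s$ lies in the support of
$H_i\cap F$. Each support is nonempty and is contained in $\{a,\ldots,b-1\}$. For
$i\in I_s$, the number $\lambda_s(H_i)$ divides $\ell_i$, by \eqref{eq:product}.
As $m(T_s)\geq N$, Lemma~\ref{lem:divisibility} shows that
\begin{equation}\label{eq:divisible}
 \ell_i\text{ is divisible by an element of }\cM(T_s)\qquad(i\in I_s).
\end{equation}

\smallskip\noindent\emph{Step 2: one $F$-coset.}
For $y\in G/F$ put $w_{y,s}=\sum_{i\in J_y\cap I_s}1/\ell_i$. Form the graph on
$J_y$ in which $i$ and $j$ are adjacent if $H_i\cap F$ and $H_j\cap F$ have
disjoint supports. By Lemma~\ref{lem:common}, the traces of the parts in a clique
have a common element. So no clique has more than $k$ vertices. If $i$ and $j$ are
equal or nonadjacent, then both lie in some $I_s$. Lemma~\ref{lem:MoS}, with
weights $1/\ell_i$, now gives
\begin{equation}\label{eq:squares}
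 w_y^2\leq k\sum_{s=a}^{b-1}w_{y,s}^2.
\end{equation}

\smallskip\noindent\emph{Step 3: averaging.}
By Lemma~\ref{lem:meet}(a) in $G/F$,
\[
 \E_y\,w_{y,s}^2=\sum_{i,j\in I_s}\frac{\mu(X_i\cap X_j)}{\ell_i\ell_j}
 \leq\sum_{i,j\in I_s}\frac1{\lcm(h_i,h_j)\,\ell_i\ell_j}.
\]
The pairs $(h_i,\ell_i)$ are distinct. We may therefore let the quotient indices
and the local indices range independently over $\cP$-numbers, the latter subject
to \eqref{eq:divisible}. The $\cP$-numbers divisible by an element of $\cM(T_s)$
have reciprocal sum at most $\Pi\,c(T_s)$. The sum over the quotient indices is
\[
 \sum_{h,h'}\frac1{\lcm(h,h')}=\prod_{q\in\cP}\sum_{v\geq0}\frac{2v+1}{q^v}
 =\prod_{q\in\cP}\frac{1+q^{-1}}{(1-q^{-1})^2}\leq\Pi^3.
\]
Thus $\E_y\,w_{y,s}^2\leq\Pi^5c(T_s)^2$. For $a\leq s<b$ we have
$N\leq m(T_s)<2N$. So $b-a\ll N$ and $c(T_s)\ll_\eps N^{-1+\eps/2}$, by
Lemma~\ref{lem:cfsg}(a) and (b). By \eqref{eq:mean}, the Cauchy--Schwarz
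inequality and \eqref{eq:squares},
\[
 \Bigl(\sum_i\frac1{d_i}\Bigr)^2\leq\E_y\,w_y^2
 \leq k\,\Pi^5\sum_{s=a}^{b-1}c(T_s)^2
 \ll_\eps k\,(\log N)^5N^{-1+\eps}\ll_\eps k\,N^{-1+2\eps}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
(a) We may assume $\eps<1/2$. Put $N=L(m)$. By Proposition~\ref{prop:packing}, the
parts whose subgroup does not contain $G(N)$ contribute
$O_\eps(\sqrt k\,N^{-1/2+\eps/2})$.

The other indices are distinct integers $d\geq m$ with all prime divisors less
than $N$. We estimate their contribution by Rankin's method. Define $\sigma$ by
$N^\sigma=\log N/(\log\log N)^2$, so that $0<\sigma<1/2$ for large $m$. The
contribution is at most
\[
 m^{-\sigma}\prod_{q<N}\bigl(1-q^{\sigma-1}\bigr)^{-1}.
\]
The logarithm of the product is $O(N^\sigma\sum_{q<N}1/q)=O(\log N/\log\log N)$.
Moreover $\log\log N\sim\frac12\log\log m$, so
\[
 \sigma\log m\sim\frac{\log\log N\,\log m}{\log N}\sim\frac12\log N.
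\]
The contribution is therefore at most $N^{-1/2+o(1)}$ as $m\to\infty$, and (a)
follows.

(b) Let the cover have depth $k$, and let $M$ be the largest number of parts with
the same index. Divide the cover into $M$ families, each with distinct indices.
Each is a packing of depth $k$. By (a),
$k=\sum_i1/d_i\leq M\sqrt k\,L(m)^{-1/2+\eps}$, and $k\geq1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:finish}

\begin{lemma}\label{lem:compare}
Let $N\geq10$. If $G$ has a uniform cover with distinct indices in which some
$H_i$ does not contain $G(N)$, then $\kappa(G/G(N))\gg N^{1/3}$.
\end{lemma}
\begin{proof}
Put $F=G(N)$, and take $y$ as in Proposition~\ref{prop:crude}. For each
$\ell\in D_y$ select one trace on $y$ of index $\ell$. By Lemma~\ref{lem:trace},
the selected traces form a packing of depth $w_y$ in $F$, by cosets of proper
subgroups with distinct indices. By Lemma~\ref{lem:series}(c), $F$ has no proper
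subgroup of index less than $N$. Proposition~\ref{prop:packing}, applied to $F$
with $\eps=1/6$, gives
\[
 w_y\leq\kappa(G/F)\sum_{\ell\in D_y}\frac1\ell
 \ll\kappa(G/F)\sqrt{w_y}\,N^{-1/3}.
\]
Since $w_y\geq1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\geq10$. Suppose that a finite group $G$ satisfies (i) and (ii) with $N$ in
place of $n_0$, and that it has a uniform cover with distinct indices. We show
that $N$ is bounded by an absolute constant.

By (i) and Lemma~\ref{lem:series}(c), $F\leq G(N)$. So $Q=G/G(N)$ is a quotient of
$G/F$, and it is uniformly HS by (ii) and Proposition~\ref{prop:base}. The cover
therefore cannot descend to $Q$, and Lemma~\ref{lem:compare} gives
$\kappa(Q)\gg N^{1/3}$. If $Q$ is solvable, then $\kappa(Q)\ll\log N$ by
Lemma~\ref{lem:series}(b). Otherwise $|Q|$ has three prime divisors, and
$\kappa(Q)<6^3$ because each factor of $\Gamma$ is less than $6$. In both cases
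$N^{1/3}\ll\log N$, which bounds $N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $\mathcal E$ be the finite set of nonabelian simple groups of degree less than
$n_0$. Let $G$ have no composition factor in $\mathcal E$, and let $F$ be the last
term of its derived series. Then $G/F$ is solvable and $F$ is perfect. If $F$ had
a proper subgroup of index less than $n_0$, Lemma~\ref{lem:degree} would give a
simple quotient of $F$ of degree less than $n_0$. This quotient would be
nonabelian, and so would lie in $\mathcal E$. Hence Theorem~\ref{thm:main}
applies.
\end{proof}

\begin{remark}\label{rem:wreath}
Theorem~\ref{thm:main} also covers many groups that do have composition factors in
$\mathcal E$. Let $B$ be any finite group, let $n\geq\max\{n_0,5\}$, and let
$G=B\wr A_n$. The normal closure $F$ of $A_n$ has abelian quotient. It is generated
by copies of $A_n$, which act trivially on any set of fewer than $n$ points. So $F$
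has no proper subgroup of index less than $n$, and $G$ is uniformly HS.
\end{remark}

Lemma~\ref{lem:compare} also restricts the groups that remain. The next statement
shows that, for each $r$, only finitely many sets of $r$ primes can occur in a
counterexample to Conjecture~\ref{conj:HS} none of whose proper quotients is a
counterexample.

\begin{proposition}\label{prop:primes}
Let $G$ have a uniform cover with distinct indices, and suppose that the normal
cores of the $H_i$ intersect trivially. If $|G|$ has $r$ prime divisors, of which
$p$ is the largest, then $r\geq4$ and $\log p\ll\sqrt r$.
\end{proposition}
\begin{proof}
Proposition~\ref{prop:base} gives $r\geq4$. We may assume $p\geq10$. By
Lemma~\ref{lem:series}(b), $G(p)\ne1$, so some $H_i$ does not contain $G(p)$. Let
$\cP$ be the set of prime divisors of $|G|$. Since $\Pi\leq\Gamma$,
Lemma~\ref{lem:compare} gives $p^{1/3}\ll\Gamma(\cP)$. Finally,
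$\log\Gamma(\cP)\ll\sum_{q\in\cP}q^{-1/2}\ll\sqrt r$.
\end{proof}

\begin{remark}\label{rem:obstacle}
Proposition~\ref{prop:packing} holds in all finite groups. The obstacle to removing
hypothesis (ii) lies in the quotient, where Theorem~\ref{thm:sun} is false without
solvability. Indeed, $A_5$ has elements $a,b,c$ of orders $2,3,5$ with $abc=1$. The
cosets $\langle a\rangle$, $a\langle b\rangle$ and $\langle c\rangle$ meet in pairs
at the three points $a$, $ab$ and $1$, so their union has $7$ elements. But $8$
residues modulo $60$ are divisible by $30$, $20$ or $12$. For a general quotient we
have only the constant $\Gamma$. Over the primes below $N$ its logarithm has order
$\sqrt N/\log N$, which outweighs the saving in Proposition~\ref{prop:packing}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBMST}
P. Balister, B. Bollob\'as, R. Morris, J. Sahasrabudhe, and M. Tiba,
\emph{On the Erd\H{o}s covering problem: the density of the uncovered set},
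Invent. Math. \textbf{228} (2022), 377--414.

\bibitem{BFF87}
M.~A. Berger, A. Felzenbaum, and A.~S. Fraenkel,
\emph{Remark on the multiplicity of a partition of a group into cosets},
Fund. Math. \textbf{128} (1987), 139--144.

\bibitem{BFV}
R. de la Bret\`eche, K. Ford, and J. Vandehey,
\emph{On non-intersecting arithmetic progressions},
Acta Arith. \textbf{157} (2013), 381--392.

\bibitem{DM}
J.~D. Dixon and B. Mortimer, \emph{Permutation Groups},
Graduate Texts in Mathematics, vol.~163, Springer, New York, 1996.

\bibitem{DGWWX}
L. Duan, Z. Ge, B. Wang, C. Wang, and B. Xue,
\emph{On covering systems over finite nilpotent groups and lattices},
arXiv:2611.03290 (2026).

\bibitem{ES}
P. Erd\H{o}s and E. Szemer\'edi,
\emph{On a problem of P. Erd\H{o}s and S. Stein},
Acta Arith. \textbf{15} (1968), 85--90.

\bibitem{GM}
M. Garonzi and L. Margolis,
\emph{The Herzog--Sch\"onheim conjecture for simple and symmetric groups},
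Algebra \& Number Theory, to appear; arXiv:2509.25118.

\bibitem{GS}
Y. Ginosar and O. Schnabel,
\emph{Prime factorization conditions providing multiplicities in coset
partitions of groups}, J. Comb. Number Theory \textbf{3} (2011), 75--86.

\bibitem{GMPS}
S. Guest, J. Morris, C.~E. Praeger, and P. Spiga,
\emph{On the maximum orders of elements of finite almost simple groups and
primitive permutation groups},
Trans. Amer. Math. Soc. \textbf{367} (2015), 7665--7694.

\bibitem{GMP}
R.~M. Guralnick, A. Mar\'oti, and L. Pyber,
\emph{Normalizers of primitive permutation groups},
Adv. Math. \textbf{310} (2017), 1017--1063.

\bibitem{HS}
M. Herzog and J. Sch\"onheim,
\emph{Research problem no.~9}, Canad. Math. Bull. \textbf{17} (1974), 150.

\bibitem{Hough}
B. Hough,
\emph{Solution of the minimum modulus problem for covering systems},
Ann. of Math. (2) \textbf{181} (2015), 361--382.

\bibitem{LMS}
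M.~W. Liebeck, B.~M.~S. Martin, and A. Shalev,
\emph{On conjugacy classes of maximal subgroups of finite simple groups, and a
related zeta function}, Duke Math. J. \textbf{128} (2005), 541--557.

\bibitem{LS}
P. Lindqvist and K. Seip,
\emph{Note on some greatest common divisor matrices},
Acta Arith. \textbf{84} (1998), 149--154.

\bibitem{MS}
L. Margolis and O. Schnabel,
\emph{The Herzog--Sch\"onheim conjecture for small groups and harmonic
subgroups}, Beitr. Algebra Geom. \textbf{60} (2019), 399--418;
arXiv:1803.03569.

\bibitem{Menon}
M. Menon, \emph{The Herzog--Sch\"onheim conjecture for solvable groups},
arXiv:2611.11002 (2026).

\bibitem{MoS}
T.~S. Motzkin and E.~G. Straus,
\emph{Maxima for graphs and a new proof of a theorem of Tur\'an},
Canad. J. Math. \textbf{17} (1965), 533--540.

\bibitem{Sun90}
Z.-W. Sun, \emph{Finite coverings of groups},
Fund. Math. \textbf{134} (1990), 37--53.

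\bibitem{Sun}
Z.-W. Sun, \emph{On the Herzog--Sch\"onheim conjecture for uniform covers of
groups}, J. Algebra \textbf{273} (2004), 153--175.

\end{thebibliography}
\end{document}
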